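# Four Dehn twists and one quaternion: a short proof of the Filip–Forni–Matheus theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Filip, Forni and Matheus found an origami of genus 11 whose Kontsevich–Zorich cocycle has an irreducible piece with Zariski dense monodromy in $SO^*(6)$. We give an elementary proof for the same Teichmüller curve. A lemma of linear algebra shows that four transvections generate a dense subgroup when two of their pairings do not commute. A threefold symmetry of the surface reduces this condition to one quaternionic intersection number, which equals $2-2k$.

## 1. Introduction

Let $X$ be an origami (a square-tiled surface) and $\mathrm{Aff}(X)$ its group of orientation-preserving affine homeomorphisms. The Kontsevich–Zorich cocycle over $SL(2,\mathbb R)\cdot X$ is the action of $SL(2,\mathbb R)$ on the bundle
$$\big(SL(2,\mathbb R)\times H_1(X;\mathbb R)\big)/\mathrm{Aff}(X).$$
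Its invariant subbundles correspond to the $\mathrm{Aff}(X)$-invariant subspaces of $H_1(X;\mathbb R)$, and its monodromy is the action of $\mathrm{Aff}(X)$. In these terms, the main theorem of Filip, Forni and Matheus [FFM, Theorem 1.1] reads as follows.

**Theorem.** *There are an origami $X$ of genus $11$, an $\mathrm{Aff}(X)$-invariant splitting $H_1(X;\mathbb R)=W^+\oplus W$, and a finite-index subgroup $\Gamma\subset\mathrm{Aff}(X)$ that acts on $W$ through $SO^*(6)$ in its standard representation. Every finite-index subgroup of $\Gamma$ has Zariski dense image in $SO^*(6)$ and acts irreducibly on the real vector space $W$.*

**Previous work.** This theorem gave the first realization of a group $SO^*(2n)$ from Filip's list [Fi] of possible monodromy groups. The proof in [FFM] (we refer throughout to the arXiv text of February 2015) has three parts.

1. The Lyapunov spectrum is computed from theorems of Bainbridge and Chen–Möller and from the Eskin–Kontsevich–Zorich formula, evaluated on an orbit of twelve origamis.
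2. Semisimplicity and Filip's Hodge-theoretic classification reduce the theorem to an irreducibility statement.
3. Three multitwists are written as $12\times12$ matrices, and the spectra and central eigenspaces of two products are computed.

Gutiérrez-Romo [GR] extended the construction and realized $SO^*(2d)$ for $d\equiv3\pmod 8$ with $11\le d\le299$ and $d\ne35,203$. His argument uses Filip's classification and computer-checked linear algebra, and its dimension count does not cover $d=3$.

**What is new.** The statement and the Teichmüller curve are those of [FFM]; the proof is new. It uses no Lyapunov exponents, Hodge theory, classification theorem or monodromy matrices. It has two ingredients:

- a criterion for four transvections to be Zariski dense in $SO^*(6)$ (Lemma 1);
- a model of the surface in which a shear visibly permutes the quaternions $i,j,k$, so that the criterion can be checked by following one closed geodesic (Lemma 2).

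The remaining tools are standard. For skew-Hermitian intersection forms and lifted Dehn twists, see [MYZ, GLLM, Lo]. The grading used in Lemma 1 is familiar from the theory of extremal elements of Lie algebras [CIR]. We use no theorem from these papers.

## 2. A generation criterion

Let $\mathbb H$ be the quaternions and $Q=\{\pm1,\pm i,\pm j,\pm k\}$. Let $W$ be a left $\mathbb H$-vector space of dimension $3$ with a nondegenerate skew-Hermitian form:
$$\langle\lambda x,\mu y\rangle=\lambda\langle x,y\rangle\bar\mu,\qquad \langle y,x\rangle=-\overline{\langle x,y\rangle}.$$
Such a form is unique up to isomorphism. Its group of $\mathbb H$-linear isometries is the connected Lie group $SO^*(6)$, and $W\cong\mathbb R^{12}$ is the standard representation (see [Kn, Chapter I]). A vector $x$ is *isotropic* if $\langle x,x\rangle=0$.

For $x,y\in W$ define an operator
$$x\circ y:\ w\longmapsto\langle w,x\rangle y+\langle w,y\rangle x .$$
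This is the rank-one map $w\mapsto\langle w,x\rangle y$ minus its adjoint. Rank-one maps span $\mathrm{End}_{\mathbb H}(W)$, so the operators $x\circ y$ span the Lie algebra $\mathfrak{so}^*(6)$ of skew-adjoint maps. The product $\circ$ is symmetric and $\mathbb R$-bilinear. For $\lambda\in\mathbb H$ and $A\in\mathfrak{so}^*(6)$, the definition gives
$$(\lambda x)\circ y=x\circ(\bar\lambda y),\qquad [A,x\circ y]=(Ax)\circ y+x\circ(Ay). \tag{1}$$

**Lemma 1.** *Let $e,f,f_1,f_2\in W$ be isotropic, with*
$$\langle e,f\rangle=\langle e,f_1\rangle=\langle e,f_2\rangle\in\mathbb R\setminus\{0\}.$$
*Suppose that $\alpha_1=\langle f_1,f\rangle$ and $\alpha_2=\langle f_2,f\rangle$ do not commute. Then $e\circ e$, $f\circ f$, $f_1\circ f_1$ and $f_2\circ f_2$ generate $\mathfrak{so}^*(6)$.*

*Proof.* Let $\mathfrak g$ be the real Lie algebra they generate. Rescale $e$ so that $\langle e,f\rangle=1$. Then $W=\mathbb He\oplus U\oplus\mathbb Hf$, where $U=\{e,f\}^\perp$ is a nondegenerate quaternionic line. For $r=1,2$ we have
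$$f_r=\alpha_re+u_r+f,\qquad u_r\in U,\qquad \langle u_r,u_r\rangle=\bar\alpha_r-\alpha_r, \tag{2}$$
where the last equality says that $f_r$ is isotropic. By (1), for $u,u'\in U$,
$$[e\circ e,f\circ f]=-4\,e\circ f,\qquad [e\circ e,f\circ u]=-2\,e\circ u,\qquad [f\circ f,e\circ u]=2\,f\circ u, \tag{3}$$
$$[e\circ u,f\circ u']=-u\circ u'+f\circ(\langle u',u\rangle e). \tag{4}$$
By (3), the element $H=e\circ f$ lies in $\mathfrak g$, and the conditions $e\circ u\in\mathfrak g$ and $f\circ u\in\mathfrak g$ define the same real subspace $U_0\subset U$.

*Step 1: $U_0=U$.* The operator $H$ acts on $\mathbb He,\ U,\ \mathbb Hf$ by $1,\ 0,\ -1$. Since $\mathfrak g$ is stable under $\operatorname{ad}H$, it contains the components of $f_r\circ f_r$ in the eigenspaces of $\operatorname{ad}H$. By (1) and (2), the components with eigenvalues $1$ and $-1$ are $2\,e\circ(\bar\alpha_ru_r)$ and $2\,f\circ u_r$. Hence $U_0$ contains $K_ru_r$, where $K_r=\mathbb R+\mathbb R\alpha_r$.

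Since $\alpha_1$ and $\alpha_2$ do not commute, their imaginary parts are linearly independent over $\mathbb R$. In particular $K_r\cong\mathbb C$ and $u_r\ne0$, so $K_ru_r$ is a real plane. For $\lambda\in K_r$, (2) gives
$$\langle\lambda u_r,\lambda u_r\rangle=-2|\lambda|^2\operatorname{Im}\alpha_r .$$
The two planes therefore meet only in $0$. As $\dim_{\mathbb R}U=4$, they span $U$.

*Step 2: $\mathfrak g$ contains every $x\circ y$.* By Step 1, the right side of (4) lies in $\mathfrak g$ for all $u,u'\in U$. Replace $(u,u')$ by $(gu,gu')$ and average over $g\in Q$. The term $u\circ u'$ is unchanged by (1), and the average of $g\lambda\bar g$ is $\operatorname{Re}\lambda$. Thus
$$-u\circ u'+\operatorname{Re}\langle u',u\rangle\,H\in\mathfrak g,$$
and so $u\circ u'\in\mathfrak g$. Since $\langle u',u\rangle$ takes every value in $\mathbb H$, (4) now gives $f\circ(\lambda e)\in\mathfrak g$ for all $\lambda\in\mathbb H$. Finally, $e\circ(\lambda e)=(\operatorname{Re}\lambda)\,e\circ e$, and likewise for $f$. By (1), we have accounted for all products of vectors from $\mathbb He$, $U$ and $\mathbb Hf$. ∎

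## 3. The surface

Put $(q_0,q_1,q_2)=(i,j,k)$, with indices in $\mathbb Z/3$, so that $q_{s-1}q_s=q_{s+1}$. Let $X$ be the origami with the 24 squares $(g,s)\in Q\times\mathbb Z/3$, whose right and upper neighbours are given by
$$h(g,s)=(g,s+1),\qquad v(g,-s)=(gq_s,s).$$
Explicitly,
$$v(g,0)=(gi,0),\qquad v(g,1)=(gk,2),\qquad v(g,2)=(gj,1).$$
The three squares with label $g$ form a horizontal cylinder $C_g=(\mathbb R/3\mathbb Z)\times[0,1]$, in which $(g,s)$ is $[s,s+1]\times[0,1]$. The surface is connected because $i,j,k$ generate $Q$. The group $Q$ acts on $X$ by translations, multiplying labels on the left. Let $\iota$ be the involution given by $-1\in Q$.

**The genus.** One turn around the lower left corner of $(g,s)$, moving left, down, right and up, leads to
$$(gq_{s-1}^{-1}q_{s+1},\,s+1)=(gq_s,\,s+1).$$
Since $ijk=jki=kij=-1$, three turns lead to $(-g,s)$. So there are four vertices, each of cone angle $12\pi$ and each fixed by $\iota$. Hence
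$$\chi(X)=4-48+24=-20,\qquad \chi(X/\iota)=4-24+12=-8.$$
Thus $X$ has genus $11$ and $X/\iota$ has genus $5$.

**The space $W$.** Let $W^+$ and $W$ be the $(+1)$- and $(-1)$-eigenspaces of $\iota$ on $H_1(X;\mathbb R)$. Any conjugate of $\iota$ in $\mathrm{Aff}(X)$ is a translation of order two fixing the vertices. It rotates by $6\pi$ about each vertex, so it equals $\iota$. Hence $\mathrm{Aff}(X)$ preserves both eigenspaces.

Since $W^+\cong H_1(X/\iota;\mathbb R)$, we have $\dim_{\mathbb R}W=22-10=12$. So $W$ is a vector space of dimension $3$ over $\mathbb R[Q]/(1+\iota)=\mathbb H$.

Write $x\cdot y$ for the intersection number, with (rightward)$\,\cdot\,$(upward)$\,=1$. On $W$ put
$$\langle x,y\rangle=\sum_{g\in Q}(x\cdot gy)\,g\ \in\mathbb H .$$
This form is skew-Hermitian because the intersection form is alternating and $Q$-invariant. It is nondegenerate because its real part is $2\,x\cdot y$ and $W$ is orthogonal to $W^+$.

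Let $\Gamma$ be the centralizer of $Q$ in $\mathrm{Aff}(X)$. It has finite index, since the translations of $X$ form a finite normal subgroup of $\mathrm{Aff}(X)$. It acts on $W$ by $\mathbb H$-linear isometries, that is, through $SO^*(6)$.

**Classes in $W$.** If $c$ is a closed curve or a path between vertices, then $\frac12(c-\iota c)$ is a cycle, because $\iota$ fixes the vertices. Denote its class by $[c]\in W$. If $\gamma$ is a closed curve avoiding the vertices, expanding the definition gives
$$\langle[c],[\gamma]\rangle=\sum_{g\in Q}(c\cdot g\gamma)\,g=\sum_{g\in Q}(gc\cdot\gamma)\,\bar g. \tag{5}$$
Let $a_s,b_s\in W$ be the classes of the bottom and left sides of $(1,s)$, oriented rightward and upward. The corresponding sides of $(g,s)$ have classes $ga_s$ and $gb_s$.

**The symmetry.** Let $\sigma$ be the automorphism $i\mapsto j\mapsto k\mapsto i$ of $\mathbb H$. Define
$$P:C_g\to C_{\sigma(g)},\qquad(\xi,\eta)\mapsto(\xi+\eta+1,\ \eta).$$
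The top of $(g,-s)$ is glued to the bottom of $(gq_s,s)$. The map $P$ sends these two sides to the top of $(\sigma(g),-s-1)$ and the bottom of $(\sigma(g)q_{s+1},s+1)$, which are also glued. So $P\in\mathrm{Aff}(X)$, and $Pg=\sigma(g)P$ for $g\in Q$. Also, $P$ sends the left side of $(1,s)$ to the diagonal of $(1,s+1)$. On $W$ we therefore have
$$P(\lambda x)=\sigma(\lambda)Px,\qquad\langle Px,Py\rangle=\sigma(\langle x,y\rangle),\qquad Pa_s=a_{s+1},\qquad Pb_s=a_{s+1}+b_{s+2}. \tag{6}$$

## 4. The computation

Let $\varepsilon$ be the core curve of $C_1$, oriented rightward. Its class $e=[\varepsilon]=a_0+a_1+a_2$ is fixed by $P$.

Let $\gamma$ be the geodesic of direction $(1,4)$ that starts at the midpoint of the left side of $(i,0)$. It repeatedly moves up four times and right once:
$$
\begin{array}{cccccccccl}
(i,0)&\uparrow&(-1,0)&\uparrow&(-i,0)&\uparrow&(1,0)&\uparrow&(i,0)&\to\\
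(i,1)&\uparrow&(-j,2)&\uparrow&(1,1)&\uparrow&(k,2)&\uparrow&(-i,1)&\to\\
(-i,2)&\uparrow&(-k,1)&\uparrow&(1,2)&\uparrow&(j,1)&\uparrow&(i,2)&\to\ (i,0).
\end{array}
$$
So $\gamma$ closes up after three rounds. Put $f=[\gamma]$.

**Lemma 2.** *We have $\langle e,f\rangle=2$ and $\langle Pf,f\rangle=2-2k$.*

*Proof.* For each $s$, add up the labels $g$ of the squares $(g,s)$ in the itinerary, according to how $\gamma$ leaves or enters them:

| | $s=0$ | $s=1$ | $s=2$ |
|---|---|---|---|
| leaves rightward | $i$ | $-i$ | $i$ |
| leaves upward | $0$ | $1+i+j-k$ | $1-i-j+k$ |
| enters from the left | $i$ | $i$ | $-i$ |
| enters from below | $0$ | $1-i+j-k$ | $1+i-j+k$ |

Slide $\gamma$ onto the lower left corners of the squares it visits. A step rightward out of a square becomes its bottom side, and a step upward becomes its left side. With $p=i+j-k$, the first two rows give
$$f=i(a_0-a_1+a_2)+(1+p)\,b_1+(1-p)\,b_2 .$$
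Apply (6), using $\sigma(i)=j$ and $\sigma(p)=-i+j+k$:
$$Pf=(1+i-k)\,a_0+j\,a_1+(1-i+k)\,a_2+(1+\sigma(p))\,b_0+(1-\sigma(p))\,b_1 .$$
By (5), $\langle a_s,f\rangle$ is the conjugate of the entry in the fourth row, and $\langle b_s,f\rangle$ is minus the conjugate of the entry in the third. Thus
$$\langle a_0,f\rangle=0,\qquad\langle a_1,f\rangle=1+i-j+k,\qquad\langle a_2,f\rangle=1-i+j-k,\qquad\langle b_0,f\rangle=\langle b_1,f\rangle=i .$$
The first three add up to $\langle e,f\rangle=2$, and
$$
\begin{aligned}
\langle Pf,f\rangle&=j(1+i-j+k)+(1-i+k)(1-i+j-k)+2i\\
&=(1+i+j-k)+(1-3i-j-k)+2i\\
&=2-2k. \qquad ∎
\end{aligned}
$$

## 5. Proof of the theorem

Section 3 constructed $X$, $W$ and $\Gamma$. It remains to prove density and irreducibility.

**Four twists.** Let $c$ be $\varepsilon$ or $\gamma$. It crosses exactly three vertical edges, at their midpoints, one edge for each value of $s$. Its eight translates $gc$ therefore pass through each of the 24 such midpoints exactly once. So they are disjoint, and they form the full preimage of a closed geodesic of the square torus, each covering it three times. Disjointness and (5) show that $[c]$ is isotropic.

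It also follows that the curves $gc$ are the cores of eight congruent cylinders filling $X$. The simultaneous Dehn twist in these cylinders is affine and commutes with $Q$, so it lies in $\Gamma$. It sends $w\in W$ to $w\pm\sum_g(w\cdot gc)\,gc$, with a fixed sign. This class lies in $W$, and $W$ is orthogonal to $W^+$, so we may replace $c$ by its projection $[c]$. The twist thus acts by
$$w\longmapsto w\pm\langle w,[c]\rangle\,[c].$$

Now conjugate the twist along $\gamma$ by $P$ and $P^{-1}$, which normalize $\Gamma$. By (6), we conclude that $\Gamma$ contains an element acting on $W$ as $1\pm\frac12\,x\circ x$ for each of the four isotropic vectors
$$x=e,\qquad f,\qquad f_1=Pf,\qquad f_2=P^{-1}f .$$

**Density.** By Lemma 2, (6) and $Pe=e$,
$$\langle e,f\rangle=\langle e,f_1\rangle=\langle e,f_2\rangle=2,$$
$$\langle f_1,f\rangle=2-2k,\qquad\langle f_2,f\rangle=\sigma^{-1}(\langle f,Pf\rangle)=\sigma^{-1}(-2-2k)=-2-2j .$$
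The last two quaternions do not commute. By Lemma 1, the four operators $x\circ x$ generate $\mathfrak{so}^*(6)$.

Let $\Gamma'\subset\Gamma$ have finite index, and let $G\subset SO^*(6)$ be the Zariski closure of its image. The group $\Gamma'$ contains a positive power of each of the four twists. Since $(x\circ x)^2=0$, the group $G$ contains $1+t\,x\circ x$ for infinitely many $t$, and hence for all real $t$. Its Lie algebra therefore contains the four operators $x\circ x$ and equals $\mathfrak{so}^*(6)$. As $SO^*(6)$ is connected, $G=SO^*(6)$.

**Irreducibility.** Let $V\subset W$ be a nonzero $\Gamma'$-invariant real subspace. By density it is $\mathfrak{so}^*(6)$-invariant. Given $0\ne w\in V$, choose $x$ with $\langle w,x\rangle=1$. Then $(x\circ y)w=y$ for every $y\in w^\perp$, so $w^\perp\subset V$. Applying this again to an $\mathbb H$-basis $y_1,y_2$ of $w^\perp$ gives $W=y_1^\perp+y_2^\perp\subset V$. ∎

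## 6. Two remarks

**The Teichmüller curve is that of [FFM].** Up to relabelling, the shear $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$ replaces $(h,v)$ by $(h',v)$, where $h'=v^{-1}h$:
$$h'(g,0)=(-gj,2),\qquad h'(g,1)=(-gk,1),\qquad h'(g,2)=(-gi,0).$$
In the sheared surface, let $L_g$ be the L-shape with corner square $(g,2)$, right square $(-gi,0)$ and top square $(gj,1)$. Its two right sides are glued to the corresponding left sides of $L_{gk}$. Its two top sides are glued to the corresponding bottom sides of $L_{gi}$. After applying $\sigma$ to the labels, this is the origami $\widetilde L$ of [FFM, Figure 1], and $W$ is the space called $W_{\chi_2}$ there.

**Three transvections never suffice.** Given three nonzero isotropic vectors, multiply $x_2$ and $x_3$ by unit quaternions so that $\langle x_1,x_2\rangle$ and $\langle x_1,x_3\rangle$ are real. This does not change the operators $x_r\circ x_r$. All pairings now lie in one subfield $K\cong\mathbb C$ of $\mathbb H$, so the three transvections preserve the proper real subspace $Kx_1+Kx_2+Kx_3$. Our four multitwists, in the directions $(1,0)$, $(1,4)$, $(5,4)$ and $(-3,4)$, therefore use the least possible number of transvections.
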